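\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{pr}[thm]{Property}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lM}{\lambda_{\max}}
\newcommand{\lm}{\lambda_{\min}}
\newcommand{\HM}{H_{\max}}
\newcommand{\Hm}{H_{\min}}
\newcommand{\xx}{\hfill$\blacksquare$}

\title{Rank one spherical integrals and the $R$-transform\\ through Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Guionnet and Ma\"{\i}da relating rank one spherical integrals to the $R$-transform. Jensen's inequality and an induction on the dimension show that, for every $N\times N$ real symmetric or Hermitian matrix and every real parameter, their formula is already exact up to a factor $4N$ when it is evaluated at the spectral measure of the matrix. The asymptotics on both sides of the phase transition follow, with no concentration or large deviation estimate. For matrices of unbounded norm, we show that the original statement needs an additional condition, and we find the necessary and sufficient one.
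\end{abstract}

\section{Introduction}

\subsection{Setting and statement of the results}

This note is concerned with the rank one spherical integral
$$I_N^{(\beta)}(\theta,E_N):=\int e^{N\theta (UE_NU^*)_{11}}\,dm_N^{(\beta)}(U).$$
Here $\theta$ is real, $m_N^{(\beta)}$ is the Haar probability measure on the orthogonal group ($\beta=1$) or on the unitary group ($\beta=2$), and $E_N$ is real symmetric or Hermitian accordingly. By invariance we take $E_N={\rm diag}(\lambda_1,\dots,\lambda_N)$.

The link between this integral and Voiculescu's $R$-transform appeared in the physics of spin glasses \cite{MPR} and, at the level of Taylor coefficients, in \cite{Co}. Guionnet and Ma\"{\i}da \cite{GM} proved the convergence of $N^{-1}\log I_N^{(\beta)}$. Their result was later extended to higher rank in \cite{CS}, \cite{GH} and \cite{HK}. Our purpose is to give a simpler proof in rank one.

We write $\mu_N=\frac1N\sum_{i}\delta_{\lambda_i}$ and use the assumptions of \cite{GM}.

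\begin{hyp}\label{hyp}\mbox{}
\begin{enumerate}
\item $\mu_N$ has a weak limit $\mu$, which is a probability measure with compact support.
\item The extreme eigenvalues $\lm(E_N)$ and $\lM(E_N)$ have finite limits $\lm$ and $\lM$.
\end{enumerate}
\end{hyp}

For a compactly supported probability measure $\nu$, let $H_\nu(z)=\int (z-\lambda)^{-1}d\nu(\lambda)$, for real $z$ outside the convex hull of the support. Let $K_\nu$ be the inverse function of $H_\nu$, and let $R_\nu(s)=K_\nu(s)-1/s$ be the $R$-transform (see subsection \ref{prelim}). We also set
$$\Delta_N:=\int\log(1+|\lambda|)\,d\mu_N(\lambda)-\int\log(1+|\lambda|)\,d\mu(\lambda).$$
We prove the main theorem of \cite{GM} (Theorem 2 there, Theorem 1.2 in the arXiv version) in the following form.

\begin{thm}\label{main}
Let $\beta=1$ or $2$ and assume Hypothesis \ref{hyp}.1. Suppose that, for some $\eta>0$ and all large $N$,
\begin{equation}\label{cond}
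\frac{2\theta}{\beta}\in H_{\mu_N}\bigl([\lm(E_N)-\eta,\lM(E_N)+\eta]^c\bigr).
\end{equation}
Then $2\theta/\beta$ belongs to the domain of $R_\mu$ and
\begin{equation}\label{general}
\frac1N\log I_N^{(\beta)}(\theta,E_N)=\frac\beta2\int_0^{2\theta/\beta}R_\mu(s)\,ds-\frac\beta2\,\Delta_N+o(1).
\end{equation}
Consequently,
\begin{equation}\label{limit}
\lim_{N\to\infty}\frac1N\log I_N^{(\beta)}(\theta,E_N)=\frac\beta2\int_0^{2\theta/\beta}R_\mu(s)\,ds
\end{equation}
holds if and only if $\Delta_N\to0$, and in particular whenever $\sup_N\|E_N\|_\infty<\infty$. If Hypothesis \ref{hyp}.2 also holds, the norms are bounded and \eqref{cond} is equivalent to $2\theta/\beta\in H_\mu([\lm,\lM]^c)$.
\end{thm}

This differs from the original statement in one respect. In \cite{GM}, \eqref{limit} is asserted under the assumption $\|E_N\|_\infty=O(N^{1/2-\epsilon})$, with no condition on $\Delta_N$. In that generality it is false, as the example of subsection \ref{example} shows. Theorem \ref{main} assumes nothing on the norm and its condition is necessary, so it contains every case in which the original statement is true.

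\medskip

The theorem comes from an inequality at fixed $N$ which requires no hypothesis.

\begin{thm}\label{finite}
Let $\beta=1$ or $2$. For every $N\ge1$, every $E_N$ and every $\theta\in\RR$,
$$-\log(4N)\le \log I_N^{(\beta)}(\theta,E_N)-\frac{\beta N}{2}\int_0^{2\theta/\beta}R_{\mu_N}(s)\,ds\le 0 .$$
\end{thm}

Since $\theta$ is arbitrary here, we also recover the asymptotics beyond the phase transition (Theorem 6 of \cite{GM}, Theorem 1.6 in the arXiv version).

\begin{thm}\label{full}
Let $\beta=1$ or $2$ and assume both parts of Hypothesis \ref{hyp}. Put $\HM=\lim_{z\downarrow\lM}H_\mu(z)$ and $\Hm=\lim_{z\uparrow\lm}H_\mu(z)$. Then, for $\theta\neq0$,
$$\lim_{N\to\infty}\frac1N\log I_N^{(\beta)}(\theta,E_N)=\theta v-\frac\beta2\int\log\Bigl(1+\frac{2\theta}{\beta}(v-\lambda)\Bigr)d\mu(\lambda),$$
where
$$v=\begin{cases}
R_\mu(2\theta/\beta)&\text{if }\ \Hm<2\theta/\beta<\HM,\\
\lM-\beta/(2\theta)&\text{if }\ 2\theta/\beta\ge\HM,\\
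\lm-\beta/(2\theta)&\text{if }\ 2\theta/\beta\le\Hm.
\end{cases}$$
\end{thm}

Let us compare the argument with earlier ones. The proof of \eqref{limit} in \cite{GM} confines the norm of a Gaussian vector to a thin shell, tilts the Gaussian measure, and checks that the tilted measure still charges the shell. Large values of $\theta$ are treated there separately, through a large deviation principle for quadratic forms. In the unitary case, Gorin and Panova \cite{GP} use contour integrals and steepest descent. The closest proof to ours is that of Guionnet and Husson \cite{GH}. They first take matrices with finitely many distinct eigenvalues, apply Varadhan's lemma to the Dirichlet weights of the eigenspaces, solve a variational problem with two regimes, and then approximate a general spectrum.

Each of these proofs locates the region which carries the integral. We do not need to. Instead we remove one coordinate at a time, choosing one whose weight has to be \emph{decreased}. The cost of decreasing it is bounded by a linear substitution and Jensen's inequality, and the errors add up to $\EE\log|U_{11}|^2$, which is of order $-\log N$. There is no truncation, no discretization of the spectrum and no distinction between regimes.

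Several ingredients are not new. The Dirichlet weights, the entropy functional of Lemma \ref{key}.2 and the form of its maximizer appear in \cite{GH}, and the numbers $a_i$ used below define the Gaussian tilt of \cite{GM}. The upper bound in Theorem \ref{finite} is known: in dual form it is a case of Theorem 3.3 of Perrault et al.\ \cite{Pe}, and for $\beta=1$ it follows from the envelope inequality behind the rejection sampler of Kent, Ganeiber and Mardia \cite{KGM} for the Bingham distribution. In fact, the difference estimated in Theorem \ref{finite} is then the logarithm of the acceptance probability of that sampler. Power \cite{Po} recently obtained a uniform lower bound on this probability, using a comparison theorem of Sz\'ekely and Bakirov and the Gaussian $S$-inequality. We therefore claim neither priority for the existence of a uniform bound nor optimality of the factor $4N$.

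Our contribution is the elementary proof of the lower bound, which to our knowledge is new, together with the sharp form \eqref{general}. Bounding a partition function from below by a change of measure and Jensen's inequality is of course classical, and the elimination of variables through a one-dimensional inequality is reminiscent of Gurvits' proof of the van der Waerden bound \cite{Gu}. The results of \cite{GM} on second order terms, complex $\theta$, higher rank and free convolution are not considered here.

\subsection{Preliminary facts and notations}\label{prelim}

Throughout, we set
$$\alpha=\beta/2,\qquad t=2\theta/\beta,\qquad I_N=I_N^{(\beta)}(\theta,E_N).$$
All three theorems are invariant under $(\theta,E_N)\mapsto(-\theta,-E_N)$, and there is nothing to prove for $\theta=0$. \emph{We therefore assume $t>0$.}

\subsubsection{Gamma representation of the weights}

Let $x_i=|U_{1i}|^2$, so that $\sum_i x_i=1$ and
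$$I_N=\EE\exp\Bigl(\alpha Nt\sum_{i=1}^N\lambda_ix_i\Bigr).$$
The first row of $U$ is a normalized Gaussian vector. We may thus write $x_i=\gamma_i/S$ with $S=\gamma_1+\dots+\gamma_N$, where the $\gamma_i$ are independent with density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$ on $(0,\infty)$. Recall that the law ${\rm Beta}(a,b)$ has density proportional to $y^{a-1}(1-y)^{b-1}$ on $(0,1)$ and mean $a/(a+b)$. The following is classical (see for instance \cite{CM} for the second point).

\begin{fact}\label{gamma}\mbox{}
\begin{enumerate}
\item The vector $x$ is independent of $S$, and $\EE S=\alpha N$.
\item For $N\ge2$, $x=((1-B)x',B)$, where $B$ has law ${\rm Beta}(\alpha,\alpha(N-1))$ and $x'$ is independent of $B$ and distributed as the vector of weights in dimension $N-1$.
\item $\EE\log x_1\ge-\log(4N)$.
\end{enumerate}
\end{fact}

Indeed, the joint density of the $\gamma_i$ factorizes in the variables $(S,x)$. This gives the first point and, when applied to $\gamma_1,\dots,\gamma_{N-1}$, the second. For the third, $\EE\log x_1\ge\EE\log\gamma_1-\log\EE S=\EE\log(\gamma_1/\alpha)-\log N$. The number $-\EE\log(\gamma_1/\alpha)=\log\alpha-\Gamma'(\alpha)/\Gamma(\alpha)$ is Euler's constant $0.577\ldots$ for $\alpha=1$, and that constant plus $\log2$ for $\alpha=1/2$. Both are less than $\log 4$.

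\subsubsection{The primitive of the $R$-transform}

Let $\nu$ be a probability measure whose support has convex hull $[l,r]$. The function $H_\nu$ is smooth with negative derivative on $(r,\infty)$, and maps this interval onto $(0,H_\nu(r+))$. For $\nu=\mu_N$ the point $r$ is an atom, so that $K_{\mu_N}$ and $R_{\mu_N}$ are defined on all of $(0,\infty)$. The next two properties are also used in \cite{GM}.

\begin{pr}\label{R}
For $0<t<H_\nu(r+)$, we have $l\le R_\nu(t)\le r$ and
\begin{equation}\label{prim}
\int_0^tR_\nu(s)\,ds=tK_\nu(t)-1-\int\log\bigl(t(K_\nu(t)-\lambda)\bigr)\,d\nu(\lambda).
\end{equation}
\end{pr}

\noindent{\bf Proof.} The first claim is a rewriting of $(K_\nu(t)-l)^{-1}\le t\le(K_\nu(t)-r)^{-1}$. Since $tK_\nu(t)=1+tR_\nu(t)$, it implies that the right side of \eqref{prim} tends to $0$ with $t$. The derivative of that side is $K_\nu(t)-1/t+K_\nu'(t)\,[\,t-H_\nu(K_\nu(t))\,]=R_\nu(t)$. \xx

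\section{Proof of Theorems \ref{main} and \ref{finite}}

Everything rests on two bounds for the Laplace transform of the weights.

\begin{lem}\label{key}\mbox{}
\begin{enumerate}
\item For all $a_1,\dots,a_N>0$,
$$\log\EE\exp\Bigl(\alpha N\sum_{i=1}^N(1-a_i)x_i\Bigr)\le-\alpha\sum_{i=1}^N\log a_i .$$
\item For all $h\in\RR^N$ and all $p_1,\dots,p_N>0$ with $\sum_ip_i=1$,
$$\log\EE\, e^{\langle h,x\rangle}\ge\langle h,p\rangle+\alpha\sum_{i=1}^N\log(Np_i)+\EE\log x_1 .$$
\end{enumerate}
\end{lem}

We first deduce the two theorems, and prove the lemma in subsection \ref{proofkey}.

\medskip

\noindent{\bf Proof of Theorem \ref{finite}.}
Let $z=K_{\mu_N}(t)$ and
$$a_i=t(z-\lambda_i)>0,\qquad h_i=\alpha N(1-a_i),\qquad p_i=\frac1{Na_i}.$$
The equation $H_{\mu_N}(z)=t$ says that $\sum_ip_i=1$, whence $\langle h,p\rangle=0$. By Lemma \ref{key} and Fact \ref{gamma}.3,
$$-\log(4N)\le\log\EE\, e^{\langle h,x\rangle}+\alpha\sum_{i=1}^N\log a_i\le0 .$$
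Since $\sum_ix_i=1$, we have $\log\EE\, e^{\langle h,x\rangle}=\log I_N-\alpha N(tz-1)$. By \eqref{prim}, the middle term is therefore $\log I_N-\alpha N\int_0^tR_{\mu_N}(s)\,ds$. \xx

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $z_N=K_{\mu_N}(t)$. Condition \eqref{cond} means that $z_N>\lM(E_N)+\eta$ for large $N$. Let $X_N$ and $X$ be random variables with laws $\mu_N$ and $\mu$ such that $X_N\to X$ almost surely (the quantile functions will do).

Suppose that a subsequence of $z_N$ tends to $z\in[-\infty,\infty]$. Since $z_N-X_N>\eta$, we get $z-X\ge\eta$ almost surely, and bounded convergence turns $t=\EE[(z_N-X_N)^{-1}]$ into $t=\EE[(z-X)^{-1}]$. Hence $z$ is finite, $t$ is in the domain of $K_\mu$, and $z=K_\mu(t)$. The whole sequence $z_N$ thus converges to this value.

As $z_N$ is bounded and $z_N-X_N>\eta$, the ratios $(z_N-X_N)/(1+|X_N|)$ stay in a fixed compact subset of $(0,\infty)$. Bounded convergence for their logarithms gives
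$$\int\log(z_N-\lambda)\,d\mu_N(\lambda)=\int\log(z-\lambda)\,d\mu(\lambda)+\Delta_N+o(1).$$
By \eqref{prim}, $\int_0^tR_{\mu_N}=\int_0^tR_\mu-\Delta_N+o(1)$, and Theorem \ref{finite} yields \eqref{general}. If the norms are bounded, $\Delta_N\to0$ by weak convergence.

Finally, \eqref{cond} can be written $t<H_{\mu_N}(\lM(E_N)+\eta)$. Under Hypothesis \ref{hyp}.2 the right side tends to $H_\mu(\lM+\eta)$, which is strictly decreasing in $\eta$. So \eqref{cond} holds for some $\eta>0$ and all large $N$ exactly when $t<H_\mu(\lM+\eta)$ for some $\eta>0$, that is, when $t\in H_\mu((\lM,\infty))$. \xx

\subsection{Proof of Lemma \ref{key}}\label{proofkey}

\noindent$\bullet$ {\bf The upper bound.} Put $Y=\sum_i(1-a_i)x_i$. By Fact \ref{gamma}.1 and Jensen's inequality in the variable $S$,
$$\EE\, e^{\alpha NY}\le\EE\, e^{SY}=\prod_{i=1}^N\EE\, e^{(1-a_i)\gamma_i}=\prod_{i=1}^Na_i^{-\alpha}.$$

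\noindent$\bullet$ {\bf The lower bound for one coordinate.} Let $B$ have law ${\rm Beta}(a,b)$ and mean $m$. We claim that, for $0<q\le m$ and $s\in\RR$,
\begin{equation}\label{beta}
\log\EE\, e^{s(B-q)}\ge a\log\frac qm+b\log\frac{1-q}{1-m}+\EE\log(1-B).
\end{equation}
Put $c=q/m$. Because $c\le1$, the function
$$\varphi(y)=\log\frac{1-cy}{1-y}=\sum_{k\ge1}\frac{1-c^k}{k}\,y^k$$
is convex on $[0,1)$, and $0\le\varphi(y)\le-\log(1-y)$. Restrict the integral defining $\EE\, e^{s(B-q)}$ to $(0,c)$ and replace the variable $y$ by $cy$. This gives
$$\EE\, e^{s(B-q)}\ge c^a\,\EE\exp\bigl(s(cB-q)+(b-1)\varphi(B)\bigr).$$
Since $\EE[cB-q]=0$, Jensen's inequality for the exponential and then for $\varphi$ yields
$$\log\EE\, e^{s(B-q)}\ge a\log c+b\,\EE\varphi(B)-\EE\varphi(B)\ge a\log c+b\,\varphi(m)+\EE\log(1-B),$$
which is \eqref{beta}.

\medskip

\noindent$\bullet$ {\bf The induction.} For $N=1$, the second point of the lemma is an equality. Let $N\ge2$. The law of $x$ is invariant under permutations, so we may assume that $q:=p_N\le1/N$. Write $p=((1-q)p',q)$, $h=(h',h_N)$, and $x=((1-B)x',B)$ as in Fact \ref{gamma}.2. With $s=h_N-\langle h',p'\rangle$, we have
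$$(1-B)\langle h',p'\rangle+Bh_N=\langle h,p\rangle+s(B-q).$$
Conditionally on $B$, apply the induction hypothesis to $(1-B)h'$ and $p'$. Exponentiating and integrating over $B$, we obtain
$$\log\EE\, e^{\langle h,x\rangle}\ge\langle h,p\rangle+\alpha\sum_{i<N}\log\bigl((N-1)p_i'\bigr)+\EE\log x_1'+\log\EE\, e^{s(B-q)}.$$
By \eqref{beta} with $a=\alpha$, $b=\alpha(N-1)$ and $m=1/N$, the last term is at least
$$\alpha\log(Np_N)+\alpha(N-1)\log\frac{N(1-q)}{N-1}+\EE\log(1-B).$$
Since $(N-1)p_i'\cdot\frac{N(1-q)}{N-1}=Np_i$ for $i<N$, and $(1-B)x_1'=x_1$, these terms add up to the announced bound. \xx

\subsection{An example with unbounded norm}\label{example}

For $N\ge3$, let $E_N$ have $k_N=\lfloor N/\log N\rfloor$ eigenvalues equal to $-N^{1/4}$, and all the others equal to $0$. Then $\|E_N\|_\infty=N^{1/4}$ and $\mu_N\to\delta_0$, whose $R$-transform vanishes. For any $t>0$, condition \eqref{cond} holds with $\eta=1/(2t)$, because $H_{\mu_N}(\eta)\ge2t(1-k_N/N)>t$ for large $N$. All the assumptions of Theorem 2 of \cite{GM} are thus met, and \eqref{limit} would give the limit $0$. However, Lemma \ref{key}.1 with $a_i=1-t\lambda_i$ shows that
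$$\frac1N\log I_N\le-\frac{\beta k_N}{2N}\log\bigl(1+tN^{1/4}\bigr)\longrightarrow-\frac\beta8 .$$
In fact $\Delta_N\to1/4$, so the limit equals $-\beta/8$ by \eqref{general}. The step of \cite{GM} which fails here is the passage to the limit in $\int\log(z_N-\lambda)\,d\mu_N(\lambda)$, where the integrand is unbounded. Sequences of bounded norm are not affected.

\section{Full asymptotics: proof of Theorem \ref{full}}

For $s>0$, set $K(s)=K_\mu(s)$ if $s<\HM$, and $K(s)=\lM$ otherwise. Under Hypothesis \ref{hyp}, $H_{\mu_N}(y)\to H_\mu(y)$ for every $y>\lM$. If $y>K(s)$, then $H_\mu(y)<s$, so that $K_{\mu_N}(s)<y$ for large $N$. If $\lM<y<K(s)$, then $H_\mu(y)>s$, so that $K_{\mu_N}(s)>y$ for large $N$. Since also $K_{\mu_N}(s)>\lM(E_N)$, we conclude that $K_{\mu_N}(s)\to K(s)$.

By Property \ref{R}, $|R_{\mu_N}|\le\|E_N\|_\infty$. Theorem \ref{finite} and bounded convergence therefore give
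$$\lim_{N\to\infty}\frac1N\log I_N=\alpha\int_0^t\Bigl(K(s)-\frac1s\Bigr)ds .$$
As $v=K(t)-1/t$, it remains to check that
\begin{equation}\label{closed}
\int_0^t\Bigl(K(s)-\frac1s\Bigr)ds=tK(t)-1-\int\log\bigl(t(K(t)-\lambda)\bigr)\,d\mu(\lambda).
\end{equation}
For $t<\HM$, this is \eqref{prim}. If $\HM$ is finite, monotone convergence extends \eqref{closed} to $t=\HM$, and shows in particular that $\log(\lM-\lambda)$ is $\mu$-integrable. For $t>\HM$, both sides of \eqref{closed} have derivative $\lM-1/t$. \xx

\end{document}
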